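# The powerset construction for monads, and the complexity of closure under projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk, Klin and Salamanca proved that the recognizable languages of a weakly epi-cartesian monad are closed under surjective letter-to-letter images. Their theorem has three hypotheses, on the functor, the unit and the multiplication. We remove the hypothesis on the unit and weaken the one on the functor. The resulting condition is necessary and sufficient for the powerset construction, and it holds for every theory axiomatized by absorption identities. For finitary monads, the hypothesis on the multiplication alone gives closure; for infinitary monads it does not. Finally, the closure property is $\Pi^0_3$-complete for finitely presented monads, so no weak-pullback condition of this kind can characterize it.

## 1. Introduction

All monads $(T,\eta,\mu)$ are on sets, and we assume the axiom of choice. For finite $X$, a language $L\subseteq TX$ is *recognizable* if $L=h^{-1}(F)$ for a homomorphism $h:TX\to A$ to a finite $T$-algebra and some $F\subseteq A$. We say that $T$ has the **projection property** if $Tg(L)$ is recognizable whenever $L$ is recognizable and $g:X\to Y$ is a surjection of finite sets. This is the property needed for monadic second-order logic over $T$ to define only recognizable languages [1].

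A commuting square of sets is a *weak pullback* if its initial corner maps onto the pullback. A natural transformation is *weakly epi-cartesian* if its naturality squares at surjections are weak pullbacks. For $\mu$ this means:

> If $g:X\to Y$ is surjective, $\theta\in TTY$, $v\in TX$ and $\mu\theta=Tg(v)$, then some $\xi\in TTX$ satisfies $TTg(\xi)=\theta$ and $\mu\xi=v$.

### Previous results

The best results I know of are those of Bojańczyk, Klin and Salamanca [1]. They prove the projection property in three cases:

1. $T$ preserves weak pullbacks, and both $\eta$ and $\mu$ are weakly epi-cartesian. This is their main theorem.
2. $T$ is presented by a theory with a Mal'cev term.
3. $T$ preserves finite sets.

They treat four further monads by separate arguments, give counterexamples, and ask for a characterization.

Their main theorem is proved using a distributive law. Garner [2] showed that *weak* distributive laws with the powerset monad need no condition on the unit, but he still assumes preservation of weak pullbacks. For accessible functors, that assumption is necessary for a distributive law over the powerset monad [3]. It fails for groups and for lattices.

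Gumm [4] and Gumm and Freese [5] showed that the free-algebra functors of Mal'cev varieties and of lattice varieties, respectively, do weakly preserve pullbacks of surjections. They did not consider recognizability. Gilleron and Tison [6] proved a different property undecidable: that the closure of every regular tree language under a given equational theory is regular.

### New results

For a surjection $g:X\to Y$ and a homomorphism $h:TX\to A$, write $G=Tg$ and define, as in [1],
$$k(r)=h(G^{-1}(r))\subseteq A\qquad(r\in TY).$$
We say that **the powerset construction works** for $T$ if, for all such $g$ and $h$, the image of $k$ carries a $T$-algebra structure making $k$ a homomorphism. Here $X$, $Y$ and $A$ may be infinite.

**Theorem A.** *For every monad $T$, the following are equivalent.*

1. *$\mu$ is weakly epi-cartesian, and $T$ sends the pullback of any two surjections to a weak pullback.*
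2. *$T$ has the lifting property defined in Section 2.*
3. *The powerset construction works for $T$.*

*These conditions imply the projection property. If $L$ is recognized by an algebra with $n$ elements, then $G(L)$ is recognized by one with at most $2^n-1$ elements.*

**Theorem B.**

*(a) Every finitary monad with weakly epi-cartesian multiplication has the projection property, with the bound $2^n-1+|Y|$.*

*(b) There is a monad with countable arities whose unit and multiplication are weakly epi-cartesian, but which lacks the projection property.*

An *absorption identity* is an identity $l=x$ in which $x$ is a variable and $l$ is an arbitrary term.

**Theorem C.** *Every monad presented by absorption identities satisfies the conditions of Theorem A. Infinite arities are allowed.*

This includes all Mal'cev varieties and the variety of lattices. It also gives new cases, such as idempotent magmas and majority algebras.

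**Theorem D.** *The set of finite equational presentations whose monad has the projection property is $\Pi^0_3$-complete.*

For finite presentations, the weak-pullback conditions above say: whenever certain equations are derivable, there exist terms making certain other equations derivable. Such conditions are $\Pi^0_2$, as are conditions 2 and 3 of [1]. By Theorem D, no Boolean combination of conditions of this form characterizes the projection property, and neither does any $\Sigma^0_3$ condition.

## 2. Lifting

For an algebra $(A,\alpha)$, an element $\sigma\in TI$ and a map $a:I\to A$, put $\sigma[a]=\alpha(Ta(\sigma))$. Thus $\sigma\mapsto\sigma[a]$ is the homomorphism extending $a$. For homomorphisms $h$ and maps $f$,
$$h(\sigma[a])=\sigma[ha],\qquad (Tf\,\sigma)[a]=\sigma[af],\qquad \sigma[\eta f]=Tf\,\sigma,\qquad \mu\theta=\theta[\mathrm{id}].$$
A *congruence* on $A$ is an equivalence relation that is a subalgebra of $A\times A$. For monads on sets, the congruences are exactly the kernels of homomorphisms. So condition 3 of Theorem A says that $\ker k$ is always a congruence.

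We write $a\sqcup b$ for a map defined by cases on a disjoint union. For $\sigma\in T(Y+Z)$ and $t:Z\to TY$, put
$$\sigma\langle t\rangle=\sigma[\eta_Y\sqcup t]\in TY.$$
One may think of $\sigma$ as a context with holes $z\in Z$, which $t$ fills.

Fix a surjection $g:X\to Y$. Then $G$ is also surjective. For a family $U=(U_z)_{z\in Z}$ of subsets of $TX$, let $\widehat U=\{(z,u):u\in U_z\}$. Each $w\in T(X+\widehat U)$ has a *shape* and a *value*, given by the homomorphisms
$$\operatorname{sh}w=T(g+\pi_1)(w)\in T(Y+Z),\qquad \operatorname{val}w=w[\eta_X\sqcup\pi_2]\in TX.$$
For $\sigma\in T(Y+Z)$ define
$$\sigma\{U\}=\{\operatorname{val}w:\operatorname{sh}w=\sigma\}.$$
Note that $w$ may involve letters that cancel when its shape is taken. This freedom is what accommodates groups and lattices.

Let $\iota$ denote both canonical maps $TX\to T(X+\widehat U)$ and $TY\to T(Y+Z)$. Then $\operatorname{val}\iota u=u$ and $\operatorname{sh}\iota u=\iota Gu$. The elements $\iota u$ and $\eta(z,u)$ show that
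$$G^{-1}(r)\subseteq(\iota r)\{U\}\quad(r\in TY),\qquad U_z\subseteq(\eta z)\{U\}\quad(z\in Z).\tag{1}$$

For $t:Z\to TY$, let $U^t$ be the family $U^t_z=G^{-1}(tz)$. For this family $G(\operatorname{val}w)=(\operatorname{sh}w)\langle t\rangle$, as one checks on generators. Hence
$$\sigma\{U^t\}\subseteq G^{-1}(\sigma\langle t\rangle).\tag{2}$$

**Definition.** The surjection $g$ *lifts at* $t$ if (2) is an equality for every $\sigma\in T(Y+Z)$. The monad has the *lifting property* if every surjection lifts at every $t$.

**Lemma 1.** *Let $h:TX\to A$ be a homomorphism, and let $t,t':Z\to TY$ satisfy $kt=kt'$. If $g$ lifts at $t$, then $k(\sigma\langle t\rangle)\subseteq k(\sigma\langle t'\rangle)$ for all $\sigma$.*

*Proof.* Let $Gv=\sigma\langle t\rangle$, and take $w$ of shape $\sigma$ and value $v$. For each $(z,u)\in\widehat{U^t}$ we have $h(u)\in k(tz)=k(t'z)$. Choose $\phi(z,u)\in G^{-1}(t'z)$ with $h\phi(z,u)=h(u)$, and put $v'=w[\eta_X\sqcup\phi]$. Then $h(v')=h(v)$, and
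$$Gv'=w[\eta_Yg\sqcup t'\pi_1]=(\operatorname{sh}w)\langle t'\rangle=\sigma\langle t'\rangle.\qquad\square$$

For the projection property, lifting may fail at finitely many elements.

**Proposition 2.** *Let $E\subseteq TY$ be finite, and suppose that $g$ lifts at every $t:Z\to TY\setminus E$. If $T$ is finitary, it suffices to assume this for $|Z|=1$. If $L\subseteq TX$ is recognized by an algebra with $n$ elements, then $G(L)$ is recognized by one with at most $2^n-1+|E|$ elements.*

*Proof.* Let $L=h^{-1}(F)$ with $h:TX\to A$ and $|A|=n$. Write $r\sim r'$ if either $r=r'$, or $r,r'\notin E$ and $k(r)=k(r')$. This is an equivalence relation on $TY$ with $N\le 2^n-1+|E|$ classes.

Let $R$ be the subalgebra of $TY\times TY$ generated by $\sim$. It consists of the pairs $(\rho[a],\rho[a'])$ where $\rho\in TI$ and $a(i)\sim a'(i)$ for all $i\in I$. It is reflexive and symmetric.

We claim that $R\subseteq\ker k$. Given such a pair, let $Z=\{i:a(i)\ne a'(i)\}$. The restrictions $t,t'$ of $a,a'$ to $Z$ avoid $E$. Substituting into $\rho$ the common values outside $Z$ gives $\sigma\in T(Y+Z)$ with $\rho[a]=\sigma\langle t\rangle$ and $\rho[a']=\sigma\langle t'\rangle$. Lemma 1, applied in both directions, proves the claim. If $T$ is finitary, we may take $I$ finite and change $a$ into $a'$ one coordinate at a time, so only $|Z|=1$ is needed.

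A shortest $R$-path meets each $\sim$-class at most twice. Hence the transitive closure of $R$ is the relational power $R^{2N}$. A composite of two subalgebras of $TY\times TY$ is again a subalgebra, by choosing intermediate points. So $R^{2N}$ is a congruence. It has at most $N$ classes and is contained in $\ker k$. Therefore
$$G(L)=\{r:k(r)\cap F\ne\emptyset\}$$
is a union of its classes. $\square$

Proposition 2 contains all three sufficient conditions of [1]. The first two give $E=\emptyset$, by Theorems A and C. The third gives $E=TY$.

## 3. Proof of Theorem A

The last assertion of the theorem is Proposition 2 with $E=\emptyset$.

**2 ⇒ 3.** By Lemma 1, $kt=kt'$ implies $k(\rho[t])=k(\rho[t'])$ for all $\rho\in TZ$. So $\ker k$ is a congruence.

**3 ⇒ 2.** Given $g$ and $t:Z\to TY$, apply condition 3 to the surjection $g+\pi_1:X+\widehat{U^t}\to Y+Z$ and the homomorphism $\operatorname{val}$. The resulting map is $k(\sigma)=\sigma\{U^t\}$.

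Put $e(\sigma)=\sigma\langle t\rangle$. By (1) and (2),
$$k(\iota r)=G^{-1}(r),\qquad k(\eta z)=G^{-1}(tz).$$
Thus the endomorphisms $\mathrm{id}$ and $\iota e$ of $T(Y+Z)$ agree modulo $\ker k$ on the generators. Since $\ker k$ is a congruence, they agree modulo $\ker k$ everywhere. Hence
$$\sigma\{U^t\}=k(\sigma)=k(\iota e\sigma)=G^{-1}(\sigma\langle t\rangle).$$

**1 ⇒ 2.** Let $Gv=\sigma\langle t\rangle$. Put $I=Y+Z+TY$, and let $a=\eta_Y\sqcup t\sqcup\mathrm{id}:I\to TY$. This map is surjective. Let $\sigma'$ be the image of $\sigma$ in $TI$.

Since $\mu(Ta\,\sigma')=Gv$, there is $\xi\in TTX$ with $TG(\xi)=Ta(\sigma')$ and $\mu\xi=v$. Let $P=\{(i,u):a(i)=Gu\}$ be the pullback of the surjections $a$ and $G$. There is $p\in TP$ with $T\pi_1(p)=\sigma'$ and $T\pi_2(p)=\xi$.

Define $\phi:P\to T(X+\widehat{U^t})$ and $\psi:I\to T(Y+Z)$ by
$$\phi(i,u)=\begin{cases}\eta(i,u)&i\in Z,\\ \iota u&i\notin Z,\end{cases}\qquad
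\psi(i)=\begin{cases}\eta i&i\in Z,\\ \iota a(i)&i\notin Z.\end{cases}$$
Then $\operatorname{val}\phi=\pi_2$ and $\operatorname{sh}\phi=\psi\pi_1$, and $\psi$ agrees with $\eta$ on $Y+Z$. So $p[\phi]$ has value $\mu\xi=v$ and shape $\sigma'[\psi]=\sigma$.

**2 ⇒ 1.** First let $\theta\in TTY$ and $\mu\theta=Gv$. Take $Z=TY$ and $t=\mathrm{id}$, and let $\sigma$ be the image of $\theta\in TZ$ in $T(Y+Z)$. Lifting gives $w$ of shape $\sigma$ and value $v$. Then $\xi=T(\eta_X\sqcup\pi_2)(w)$ satisfies $\mu\xi=v$ and
$$TG(\xi)=T(\eta_Y\sqcup\mathrm{id})(\sigma)=\theta.$$

Next let $f:Z\to Y$ be surjective, and let $\rho\in TZ$ satisfy $Tf(\rho)=Gv$. Take $t=\eta_Yf$, and let $\sigma$ be the image of $\rho$ in $T(Y+Z)$. Again take $w$ of shape $\sigma$ and value $v$.

Let $P=\{(z,x):fz=gx\}$. Choose a section $\gamma$ of $f$, and for each $z$ a section $\gamma_z$ with $\gamma_z(fz)=z$. Define $\phi:X+\widehat{U^t}\to TP$ by
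$$\phi(x)=\eta(\gamma gx,x),\qquad \phi(z,u)=T\bigl(x\mapsto(\gamma_zgx,x)\bigr)(u).$$
We have $T\pi_2\,\phi(z,u)=u$ and $T\pi_1\,\phi(z,u)=T\gamma_z(Gu)=\eta z$. Hence $p=w[\phi]$ satisfies
$$T\pi_2(p)=\operatorname{val}w=v,\qquad T\pi_1(p)=T(\gamma\sqcup\mathrm{id})(\operatorname{sh}w)=\rho.\qquad\square$$

## 4. Proof of Theorem B

### Part (a)

We apply Proposition 2 with $E=\eta_Y(Y)$. Let $Z=\{z\}$, let $tz=r_0\notin E$, and let $Gv=\sigma\langle t\rangle$. Put $a=\eta_Y\sqcup t$. The hypothesis on $\mu$ gives $\xi\in TTX$ with $TG(\xi)=Ta(\sigma)$ and $\mu\xi=v$.

Define $\phi:TX\to T(X+\widehat{U^t})$ and $\psi:TY\to T(Y+Z)$ by
$$\phi(u)=\begin{cases}\eta(z,u)&Gu=r_0,\\ \iota u&\text{otherwise},\end{cases}\qquad
\psi(r)=\begin{cases}\eta z&r=r_0,\\ \iota r&\text{otherwise}.\end{cases}$$
Then $\operatorname{val}\phi=\mathrm{id}$ and $\operatorname{sh}\phi=\psi G$. Since $r_0$ is not a letter, $\psi a=\eta_{Y+Z}$. So $\xi[\phi]$ has value $\mu\xi=v$ and shape
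$$\xi[\psi G]=(Ta\,\sigma)[\psi]=\sigma[\psi a]=\sigma.\qquad\square$$

Below, $\ulcorner r\urcorner$ denotes an element $r\in TY$ used as a letter in $TTY$, and likewise for $X$.

**Remark.** The arXiv version of [1] states without proof, in §5.2, that the theory $p(x,x,y)=s(y)=p(y,x,x)$ has weakly cartesian multiplication. In §7.3 it shows that this theory lacks the projection property. The first statement, which would contradict (a), is incorrect.

Indeed, orienting both identities towards $s(y)$ gives a terminating and confluent rewriting system. Let $g$ fix $a$ and send $b,c$ to $d$. Put
$$v=p(a,b,c),\qquad\theta=p(\ulcorner a\urcorner,\,s(\ulcorner d\urcorner),\,\ulcorner s(d)\urcorner).$$
Then $\mu\theta=s(a)=Gv$. The only $\xi$ with $\mu\xi=v$ are $\ulcorner v\urcorner$ and $p(\ulcorner a\urcorner,\ulcorner b\urcorner,\ulcorner c\urcorner)$. Their images under $TG$ have normal forms $\ulcorner s(a)\urcorner$ and $s(\ulcorner a\urcorner)$. Both differ from the normal form $\theta$.

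### Part (b)

Take constants $\bot,0,1,2,\dots$ and an operation $f(x,x';u_0,u_1,\dots)$. Impose the identities saying that $f$ returns $\bot$ in two situations: when some argument is $\bot$ or a value of $f$, and when one of the first two arguments is a numeral. The resulting monad is
$$SX=X+\mathbb N+\{\bot\}+\{f(x,x';\bar u):x,x'\in X,\ \bar u\in(X+\mathbb N)^\omega\}.$$
Let $TX\subseteq SX$ consist of the letters, the constants, and those $f(x,x';\bar u)$ for which **$x=x'$ or $\bar u$ has finite range**. These sets are closed under substitution, so $T$ is a submonad. Its unit is weakly epi-cartesian, because only letters are renamed to letters.

For the multiplication, let $\mu\theta=Gv$. There are three cases.

- If $\theta$ is a letter, take $\xi=\ulcorner v\urcorner$.
- If $Gv$ is a constant, then $v$ is its only preimage. Any $\xi$ with $TG(\xi)=\theta$ works.
- Otherwise $v=f(x,x';\bar u)$ and $\theta=f(\ulcorner gx\urcorner,\ulcorner gx'\urcorner;\bar\theta)$, where each $\theta_i$ is either the letter $\ulcorner Gu_i\urcorner$ or the numeral $u_i$. Put $\xi_i=\ulcorner u_i\urcorner$ or $\xi_i=u_i$ accordingly. If $\bar u$ has finite range, so does $\bar\xi$. Thus $\xi=f(\ulcorner x\urcorner,\ulcorner x'\urcorner;\bar\xi)$ belongs to $TTX$ and is as required.

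Now let $X=\{a,b\}$ and $Y=\{y\}$. Let $L$ consist of the elements $f(a,b;\bar u)$ of $TX$. The partition of $SX$ into $\{a\}$, $\{b\}$, $\mathbb N$, the elements $f(a,b;\bar u)$, and the rest is a congruence. Its restriction to $TX$ shows that $L$ is recognizable. However,
$$G(L)=\{f(y,y;\bar u):\bar u\text{ has finite range}\}.$$
A homomorphism from $TY$ to a finite algebra identifies infinitely many numerals $n_0<n_1<\cdots$. Since $f(z,z;z_0,z_1,\dots)$ is an operation of $T$, the homomorphism identifies
$$f(y,y;n_0,n_0,\dots)\in G(L)\quad\text{with}\quad f(y,y;n_0,n_1,\dots)\notin G(L).$$
So $G(L)$ is not recognizable. $\square$

## 5. Proof of Theorem C

Fix a surjection $g:X\to Y$. Terms are well-founded, and $\bar s$ denotes the element of the free algebra represented by a term $s$. We regard an operation symbol $f$ of arity $I$ as the element $f((\eta i)_{i\in I})$ of $T(Y+I)$. For a family $V=(V_i)_{i\in I}$ of subsets of $TX$, the following hold.

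**(i)** If $v_i\in V_i$ for all $i$, then $f((v_i)_i)\in f\{V\}$. A witness is $f((\eta(i,v_i))_i)$.

**(ii)** If $V_i\subseteq\sigma_i\{U\}$ for all $i$, then $f\{V\}\subseteq f((\sigma_i)_i)\{U\}$. To see this, choose for each $(i,v)\in\widehat V$ an element of $T(X+\widehat U)$ with shape $\sigma_i$ and value $v$. Substitute these for the letters $(i,v)$ in any $w\in T(X+\widehat V)$ of shape $f$. The result has shape $f((\sigma_i)_i)$ and the same value as $w$.

For each term $s$ over $Y$, define $\Lambda(s)\subseteq TX$ recursively:
$$\Lambda(y)=G^{-1}(\eta y),\qquad \Lambda\bigl(f((s_i)_i)\bigr)=f\{(\Lambda(s_i))_i\}.$$
Let $l$ be a term in variables $j\in J$, and let $s_j$ be terms over $Y$. Induction on $l$, using (i) and (ii) respectively, gives
$$v_j\in\Lambda(s_j)\text{ for all }j\ \Longrightarrow\ l((v_j)_j)\in\Lambda\bigl(l((s_j)_j)\bigr),\tag{3}$$
$$\Lambda(s_j)\subseteq\sigma_j\{U\}\text{ for all }j\ \Longrightarrow\ \Lambda\bigl(l((s_j)_j)\bigr)\subseteq l((\sigma_j)_j)\{U\}.\tag{4}$$
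For the empty family $U$ we have $r\{U\}=G^{-1}(r)$. Taking the $s_j$ to be letters, (3) and (4) therefore give
$$\emptyset\ne\Lambda(s)\subseteq G^{-1}(\bar s).\tag{5}$$

**Claim.** *For each defining identity $l=x$ and all terms $s_j$, we have $\Lambda(l((s_j)_j))=\Lambda(s_x)$.*

Let $v_x\in\Lambda(s_x)$, and choose any $v_j\in\Lambda(s_j)$ for $j\ne x$. By (3), the element $v_x=l((v_j)_j)$ belongs to the left side.

For the converse, the definition of $\Lambda$ expresses $\Lambda(s_x)$ as $\tau\{U\}$ for some $\tau$ and $U$; the family $U$ is empty if $s_x$ is a letter. Put $\sigma_x=\tau$, and $\sigma_j=\iota\bar s_j$ for $j\ne x$. By (5) and (1), the hypothesis of (4) holds. Since $l((\sigma_j)_j)=\sigma_x=\tau$, the left side is contained in $\tau\{U\}=\Lambda(s_x)$. This proves the claim.

By its recursive definition, $\Lambda$ has a kernel that is a congruence on terms. By the claim, this congruence contains all instances of the defining identities. So $\Lambda(s)$ depends only on $\bar s$.

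Represent any $v\in TX$ by a term over $X$. Since $\eta x\in\Lambda(gx)$ for each letter $x$, (3) gives $v\in\Lambda(Gv)$. Together with (5), this yields
$$\Lambda(r)=G^{-1}(r)\qquad(r\in TY).$$

Finally, let $t:Z\to TY$, and represent $\sigma\in T(Y+Z)$ by a term $l$. By (1), $\Lambda(y)\subseteq(\eta y)\{U^t\}$ and $\Lambda(tz)\subseteq(\eta z)\{U^t\}$. Now (4) gives
$$G^{-1}(\sigma\langle t\rangle)=\Lambda(\sigma\langle t\rangle)\subseteq\sigma\{U^t\}.$$
This is the lifting property. $\square$

### Examples

- **Mal'cev varieties.** Keep the identities $p(x,x,y)=y$ and $p(y,x,x)=y$. Replace each axiom $l=r$ by $p(l,r,z)=z$, with $z$ fresh. Substituting $r$ for $z$ recovers $l=r$, so this is an equivalent presentation by absorption identities.
- **Lattices.** McKenzie [7] showed that lattices can be axiomatized by absorption identities. This recovers [1, §6.2].
- **New cases.** Theorem C covers idempotent magmas, majority and near-unanimity algebras, and central groupoids, defined by $(xy)(yz)=y$. Idempotent magmas, for instance, satisfy none of the three conditions of [1]. The term $ab$ can be renamed to a letter, the two-element semilattice has no Mal'cev term, and the free algebra on two letters is infinite.
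- **The reader monad** $X^\omega$ of [1, §6.1] satisfies condition 1 of Theorem A directly. It preserves pullbacks, and a lift of the diagonal of a matrix extends to a lift of the whole matrix.

## 6. Proof of Theorem D

Signatures and alphabets are now finite. We use a standard fact: $L\subseteq TX$ is recognizable if and only if the terms representing its elements form a regular tree language. For the "if" direction, the syntactic congruence of that tree language has finite index and contains the equational congruence.

### 6.1 Upper bound

Reading off the quantifiers in the definition gives only $\Pi^0_4$, so an argument is needed.

Code a recognizable language by a finite algebra, an assignment of the letters and an accepting set. Validity of a code is decidable, since there are finitely many identities. Inclusion between coded languages is decidable, by computing the subalgebra that the letters generate in the product algebra.

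Hence $G(L)\subseteq K$, which is equivalent to $L\subseteq G^{-1}(K)$, is decidable for recognizable $L$ and $K$. Membership in $G(L)$ is $\Sigma^0_1$. Now $G(L)$ is recognizable if and only if both of the following hold:

- $G(L)$ has a least recognizable superset. This is $\Sigma^0_2$.
- Every element of $TY$ lies in $G(L)$ or lies outside some recognizable superset of $G(L)$. This is $\Pi^0_2$.

Quantifying universally over $g$ and $L$ gives a $\Pi^0_3$ condition.

### 6.2 A counter machine

Finiteness of a computably enumerable set is $\Sigma^0_2$-complete [8, Chapter IV]. So it is $\Pi^0_3$-hard to decide, given a uniformly computably enumerable sequence $(W_n)$, whether all $W_n$ are finite. We reduce from this problem.

Our machines have counters $c_1,\dots,c_m$ holding tokens. Each state $q$ has exactly one instruction, of the following form:

> If $c_i=0$, go to $q'$. Otherwise remove a token from $c_i$, put it in $c_j$ or discard it, and go to $q''$.

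The instruction specifies whether the token is moved or discarded, and $j\neq i$. Tokens in $c_1,c_2$ may only move between these two counters, and no other tokens may enter them. Thus the *level* $c_1+c_2$ is invariant. Emptying a counter takes a single state, with $q''=q$.

**Lemma 3.** *From $(W_n)$ one can compute such a machine, a state $\mathsf{start}$ and a set of states $\Omega$ with the following properties. Here $H_n$ denotes the set of all level-$n$ configurations whose run visits $\Omega$.*

*(a) The states of $\Omega$ form the endless loop "discard all tokens of $c_3$; …; discard all tokens of $c_m$; empty $c_2$ into $c_1$; repeat". The only transition into $\Omega$ from outside is the zero branch of a test of $c_1$.*

*(b) If $W_n$ is finite, then $H_n$ contains all but finitely many level-$n$ configurations.*

*(c) If $W_n$ is infinite, then $\{N:(\mathsf{start};n,0,N,0,\dots,0)\in H_n\}$ is not ultimately periodic.*

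*Proof.* Take an ordinary deterministic counter machine $B$ with initial state $\mathsf{start}$ and no halting state. It reads its input $n$ by moving tokens from $c_1$ to $c_2$. It has increments and test-and-decrements on work counters $c_5,\dots,c_m$.

Program $B$ to enumerate $W_n$. On finding the $e$-th new element, it idles for at least $e$ steps and then passes once through a state $\mathsf{sig}$. Let $D_n$ be the set of times at which it is in $\mathsf{sig}$. If $W_n$ is finite, so is $D_n$. Otherwise $D_n$ is infinite with unbounded gaps, and hence not ultimately periodic.

Our machine simulates $B$, using $c_3$ as fuel and $c_4$ for spent tokens. In each state of $B$ it first tests $c_3$.

- If $c_3>0$, it removes one token from $c_3$ and performs one step of $B$. For an increment, this token goes to the counter concerned. Otherwise the token goes to $c_4$, and an auxiliary state performs the step. A token removed from a work counter also goes to $c_4$.
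- If $c_3=0$ and the state is $\mathsf{sig}$, it *resets*. That is, it empties $c_2$ into $c_1$, empties $c_4,\dots,c_m$ into $c_3$, and goes to $\mathsf{start}$.
- If $c_3=0$ and the state is not $\mathsf{sig}$, it empties $c_1$ into $c_2$ and enters the loop $\Omega$ described in (a).

Outside $\Omega$, the *weight* $c_3+\dots+c_m$ is invariant. Consider any run of level $n$ and weight $N$ that avoids $\Omega$. Each simulated step consumes fuel, so the run eventually performs a complete reset. It then reaches $(\mathsf{start};n,0,N,0,\dots,0)$.

From that configuration the machine simulates exactly $N$ steps of $B$ on input $n$. It returns to the same configuration if $N\in D_n$, and enters $\Omega$ otherwise. This proves (c). It also shows that every level-$n$ configuration outside $H_n$ has weight in $D_n$. There are finitely many configurations of each level and weight, so (b) follows. $\square$

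### 6.3 The presentation

We store $c_1$ and $c_2$ as lists of distinct letters, so that only finitely many levels occur over each finite alphabet. Fix a state $\mathsf{end}\in\Omega$.

The signature has constants $\bot$ and $o$, a unary symbol $s$, a binary symbol $\ell$, a ternary symbol $d$, and an $m$-ary symbol for each state. Argument positions have the following types.

| Type | Positions | Operation symbols permitted there |
|---|---|---|
| number | the argument of $s$; arguments $3,\dots,m$ of a state | $s$, $o$ |
| list | argument 2 of $\ell$; argument 3 of $d$; arguments 1, 2 of a state | $\ell$, $o$ |
| letter | argument 1 of $\ell$; arguments 1, 2 of $d$ | none |

Letters of the alphabet are permitted everywhere. In the identities below, arguments that are not displayed are distinct variables.

**(I1)** $f(\dots,f'(\dots),\dots)=\bot$, whenever $f'$ is not permitted at that position of $f$.

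**(I2)** $\ell(x,\ell(y,z))=\ell(y,\ell(x,z))$.

**(I3)** For each instruction, the two identities
$$q(\dots,o,\dots)=q'(\dots,o,\dots)\qquad(o\text{ in position }i),$$
$$q(\dots,\beta(z_i),\dots,z_j,\dots)=q''(\dots,z_i,\dots,\beta(z_j),\dots).$$
Here $\beta(z)$ is $\ell(x,z)$ if $i\le2$, and $s(z)$ otherwise. For a discarding instruction, $\beta$ is omitted on the right. The other arguments are the same on both sides.

**(I4)** $\ell(x,\ell(x,z))=\bot$, and $q(\ell(x,z_1),\ell(x,z_2),z_3,\dots,z_m)=\bot$ for every state $q$.

**(I5)** $d(x,x,z)=\mathsf{end}(z,o,\dots,o)$.

Identities (I1)–(I3) are *linear*: no variable occurs twice on the same side. A *class* will mean an equivalence class of terms, over a fixed finite alphabet, modulo (I1)–(I5).

Call a term *bad* if it contains $\bot$, or a symbol at a position where it is not permitted, or two occurrences of $\ell$ with the same letter as first argument. Call the other terms *good*.

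**Lemma 4.** *The bad terms form one class, and this class is regular.*

*Proof.* The symbol $\bot$ is permitted nowhere, so (I1) reduces terms with either of the first two defects to $\bot$. In any other bad term, the repeated letter occurs within one list or in the two lists below a state. Then (I2), (I4) and (I1) reduce the term to $\bot$.

Conversely, both sides of every instance of (I1) or (I4) are bad. In (I2), (I3) and (I5), both sides respect the types and have the same variables, at positions of the same types. Their root symbols are permitted at the same positions. So these identities preserve the presence or absence of the first two defects. When those defects are absent, they also preserve the multiset of first arguments of $\ell$.

Finally, a finite tree automaton detects all three defects. $\square$

The good terms are of four kinds:

- numerals $s^N(b)$;
- lists $\ell(y_1,\dots\ell(y_n,b)\dots)$ with distinct *entries* $y_i$;
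- terms $d(y,y',\lambda)$, with $y,y'$ letters and $\lambda$ a list;
- terms $q(\lambda_1,\lambda_2,\nu_3,\dots,\nu_m)$, with numerals $\nu_i$ and lists $\lambda_1,\lambda_2$ having no common entry.

The *base* $b$ of a numeral or list is $o$ or a letter. A term of the last kind encodes a configuration, obtained by taking the lengths of its arguments.

Fix a good list $\lambda$ with $n$ entries and base $b$. Let $C_\lambda$ be the class of $\mathsf{end}(\lambda,o,\dots,o)$. Let $Q_\lambda$ be the set of good terms $q(\lambda_1,\lambda_2,\nu_3,\dots,\nu_m)$ in which $\lambda_1$ and $\lambda_2$ together have exactly the entries of $\lambda$, the base of $\lambda_1$ is $b$, and all other bases are $o$. The set $Q_\lambda$ is regular, and each level-$n$ configuration is encoded by finitely many of its members.

**Lemma 5.** *The class $C_\lambda$ consists of the finitely many terms $d(y,y,\lambda')$, with $y$ a letter and $\lambda'$ a permutation of $\lambda$, together with:*

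- *if $b=o$, the members of $Q_\lambda$ that encode configurations in $H_n$;*
- *if $b$ is a letter, the members of $Q_\lambda$ whose state is in $\Omega$.*

*Proof.* The listed $d$-terms belong to $C_\lambda$ by (I5) and (I2). For the other listed terms, follow the run using (I3). This is possible also when $b$ is a letter, because $\Omega$ never tests $c_1$. We reach $\mathsf{end}(\lambda',o,\dots,o)$ for a permutation $\lambda'$ of $\lambda$, and (I2) finishes the derivation.

It remains to show that the listed set is closed under applying identities in either direction. By Lemma 4, only (I2), (I3) and (I5) can apply. Closure under (I2) and (I5) is clear.

An application of (I3) preserves $Q_\lambda$ and performs one machine step, forwards or backwards. Membership in $H_n$ is invariant under such steps, because the machine is deterministic and never leaves $\Omega$. This settles the case $b=o$.

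If $b$ is a letter, the first argument is never $o$. By Lemma 3(a), the identity for the transition into $\Omega$ then applies in neither direction. $\square$

### 6.4 Correctness of the reduction

**Suppose all $W_n$ are finite.** Let $g:X\to Y$ be a surjection of finite alphabets, and let $L\subseteq TX$ be recognizable. Let $\widetilde L$ be the regular set of terms representing its elements. The relabelled tree language $g(\widetilde L)$ is also regular.

Call a class over $Y$ *special* if it is the bad class or one of the classes $C_\lambda$. There are finitely many good lists over $Y$, so there are finitely many special classes. Each is regular, by Lemmas 3(b), 4 and 5. Every application of (I4) or (I5) takes place within a special class. Hence any two terms in a non-special class are connected by applications of linear identities alone.

The set $g(\widetilde L)$ is closed under such applications. Indeed, if a linear pattern matches $g(u)$ at some position, then it matches $u$ at that position. We can apply the same identity to $u$, choosing arbitrary preimages for the terms substituted for variables that occur only on the other side. If $u\in\widetilde L$, the result is again in $\widetilde L$.

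So every non-special class that meets $g(\widetilde L)$ is contained in it. The set of all terms representing elements of $G(L)$ is therefore the union of $g(\widetilde L)$ and some special classes. This union is regular, so the projection property holds.

**Suppose some $W_n$ is infinite.** Let $Y=\{y_0,\dots,y_n\}$ and $X=Y+\{y_0'\}$. Let $g$ fix $Y$ and send $y_0'$ to $y_0$. Let $\lambda$ be the list with entries $y_1,\dots,y_n$ and base $o$.

The class of $d(y_0,y_0',\lambda)$ is finite, since only (I2) applies within it. So this element forms a recognizable singleton $L\subseteq TX$. By (I5), the terms representing $G(L)$ form the class $C_\lambda$. If this class were regular, then
$$\{N:\mathsf{start}(\lambda,o,s^N(o),o,\dots,o)\in C_\lambda\}$$
would be ultimately periodic. This contradicts Lemmas 5 and 3(c), so the projection property fails.

The presentation is finite and computable from $(W_n)$. This proves $\Pi^0_3$-hardness and completes the proof of Theorem D. $\square$
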